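# Equivariant Serre and Hurewicz fibrations: locally compact groups and the James–Segal problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact Lie group $G$, a Serre $G$-fibration between $G$-CW complexes is known to be a Hurewicz $G$-fibration. For an arbitrary locally compact group, we determine exactly over which base complexes with compact isotropy groups this holds. It holds for all such bases if and only if $G$ is a Lie group, compact or not. We also answer the question of James and Segal negatively, for every nontrivial compact Lie group and even for maps from a compact $G$-AR to an interval. The same example gives a negative solution of Jaworowski's problem on equivariant ANRs.

## 1. Introduction

Spaces, products and mapping spaces are compactly generated and weak Hausdorff. Groups are locally compact Hausdorff, subgroups are closed, and $I=[0,1]$.

A *$G$-cell complex* is built by a well-ordered sequence of attachments of cells $G/K\times D^n$, in any order of dimension. A $G$-space is *cofibrant* if it is an equivariant retract of such a complex. Every $G$-CW complex is cofibrant.

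A $G$-map $p:E\to B$ is a *Hurewicz $G$-fibration* if it has the equivariant homotopy lifting property for all $G$-spaces. It is a *Serre $G$-fibration* if it has this property for all $G/K\times D^n$, and hence for all cofibrant $G$-spaces. Equivalently, every $p^K:E^K\to B^K$ is a Serre fibration.

### Previous results

Steinberger and West [SW], with a correction by Cauty [C], proved that a Serre fibration between CW complexes is a Hurewicz fibration. Gevorgyan and Jimenez [GJ, Theorem 6] extended this to $G$-CW complexes for compact Lie groups $G$. The strongest version I know is due to Ronan [R, §6]. He repaired a gap in their proof and allowed cofibrant $E$ and $B$, still for compact Lie groups.

James and Segal [JS] asked whether $p$ is a Hurewicz $G$-fibration whenever all $p^H$ are Hurewicz fibrations. In [GJ] this is deduced for $G$-CW complexes, and the general case is left open.

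### New results

A *tube* at $b\in B$ is an invariant open neighbourhood $U$ of $b$ together with a $G$-map $r:U\to G/G_b$ such that $r(b)=1G_b$. The $G_b$-space $S=r^{-1}(1G_b)$ is a *slice* at $b$.

**Theorem A.** *Let $G$ be a locally compact group and $B$ a cofibrant $G$-space with compact isotropy groups. The following are equivalent.*

- (a) *Every Serre $G$-fibration $E\to B$ with $E$ cofibrant is a Hurewicz $G$-fibration.*
- (b) *Every Serre $G$-fibration $E\to B$ with $E$ a free $G$-CW complex is a Hurewicz fibration after forgetting the action.*
- (c) *Every $b\in B$ has a slice in which all $G_b$-orbits are manifolds.*

*If $B$ is a $G$-cell complex, they are also equivalent to:*

- (d) *For every characteristic map $\Phi:G/K\times D^n\to B$ and every $v\in S^{n-1}$, the space $G_{\Phi(1K,v)}/K$ is a manifold.*

**Corollary.**

1. *For any locally compact group $G$, a Serre $G$-fibration $E\to B$ between cofibrant $G$-spaces is a Hurewicz $G$-fibration if all isotropy groups of $B$ are compact Lie groups, or if all are compact and open.*
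2. *A locally compact group $G$ is a Lie group if and only if every Serre $G$-fibration between $G$-CW complexes with compact isotropy groups is a Hurewicz $G$-fibration.*

For compact Lie groups, part 1 recovers the theorems of [GJ] and [R]. Ronan states his result for a class $\mathcal C$ of subgroups closed under conjugation and intersection. That form is included: a lifting problem for $p^K$ is fixed by the intersection of the isotropy groups of the points involved, and this intersection contains $K$ and lies in $\mathcal C$.

The second theorem settles the James–Segal question. It also shows that cofibrant spaces cannot be replaced by $G$-ANRs in Theorem A.

**Theorem B.** *Let $G$ be any nontrivial compact Lie group, acting trivially on $I$. There are a compact metrizable $G$-AR $E$ and a $G$-map $p:E\to I$ such that:*

1. *$p^H$ is a Hurewicz fibration for every subgroup $H$;*
2. *$p$ is not a Hurewicz $G$-fibration;*
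3. *the fibre $F=p^{-1}(0)$ is not a $G$-ANR, although every $F^H$ is an AR.*

*One can take $E$ to be $G$-homeomorphic to a countable product of discs in orthogonal representations. Alternatively, one can arrange that $G$ acts freely outside $E^G$ and that $F^G$ is an arc.*

Jaworowski's problem asks whether a metrizable $G$-space with finitely many orbit types and ANR fixed point sets must be a $G$-ANR (see [A]). The answer is positive for finite-dimensional compacta [J1] and, more generally, for spaces of finite structure [J2]. To my knowledge the general case was open. The second version of Theorem B gives a compact counterexample with two orbit types. It does not address the special case of a single fixed point.

## 2. Quoted results

**(F1)** A compact subset of a $G$-cell complex lies in a finite subcomplex. The orbit space is an ordinary cell complex. It is dominated by its finite subcomplexes, so it is stratifiable, and hence paracompact and perfectly normal [B].

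**(F2)** A closed smooth manifold with a smooth action of a compact Lie group $G$ is a finite $G$-CW complex [I].

**(F3)** Let $G$ be a compact Lie group. A compact finite-dimensional metrizable $G$-space with finitely many orbit types and ANR fixed point sets is a $G$-ENR, that is, an equivariant neighbourhood retract in a finite-dimensional representation [J1].

This applies to finite $G$-cell complexes, whose fixed point sets arise by finitely many attachments of products of closed manifolds with discs. We also use the standard extension properties of $G$-ANRs and $G$-ARs, and the fact that a $G$-contractible $G$-ANR is a $G$-AR.

**(F4)** If $G/G_0$ is compact, where $G_0$ is the identity component, then $G$ has arbitrarily small compact normal subgroups with Lie quotient (Gleason–Yamabe, [MZ, §4.6]).

**(F5)** Let $H$ be compact and $K\subset H$ a subgroup. If some nonempty open subset of $H/K$ is contractible in $H/K$, then $H/K$ is a manifold and $H/\bigcap_h hKh^{-1}$ is a Lie group [HK, Theorem A].

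Call $K$ *large* in the compact group $H$ if $H/K$ is a manifold. By (F5), this means that $K$ contains a normal subgroup $N$ of $H$ with $H/N$ Lie. Thus conjugates, finite intersections and overgroups of large subgroups are large.

Largeness is also transitive. Suppose $L$ is large in $H$, and $K\subset L$ contains a normal subgroup $M$ of $L$ with $L/M$ Lie. There are arbitrarily small normal subgroups $N$ of $H$ with $N\subset L$ and $H/N$ Lie. Since $L/M$ has no small subgroups, one of them lies in $M$. So $K$ is large in $H$.

## 3. Lifting functions

A *lifting function* for $p:E\to B$ is a $G$-map $\Lambda:E\times_BB^I\to E^I$ sending $(e,\gamma)$ to a lift of $\gamma$ starting at $e$. One exists if and only if $p$ is a Hurewicz $G$-fibration.

The following criteria are equivariant forms of classical ones due to Hurewicz and Dold. Write $x^+=\max(x,0)$.

**Lemma 1.** *A $G$-map $p:E\to B$ is a Hurewicz $G$-fibration in either of these cases.*

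1. *There are a continuous invariant function $\delta:B\times B\to[0,\infty)$ vanishing on the diagonal and a $G$-map $\sigma:\{(e,y):\delta(pe,y)<1\}\to E$ with $p\sigma(e,y)=y$ and $\sigma(e,pe)=e$.*
2. *$B/G$ is paracompact Hausdorff, and $B$ is covered by invariant open sets over which $p$ is a Hurewicz $G$-fibration.*

*Proof.* Extend paths to be constant after time $1$. Given a continuous invariant $\delta\ge 0$ vanishing on the diagonal, call $\gamma$ *short* if $\delta(\gamma(0),\gamma(t))<1$ for all $t$.

It suffices to define a lifting function on short paths. Indeed,
$$m(\gamma,u)=\max_{s,t\in I}\delta\bigl(\gamma(s),\gamma(s+tu)\bigr)$$
is continuous, invariant, nondecreasing in $u$, and zero at $u=0$. So the equation $u+m(\gamma,u)=1/2$ has a unique solution $\varepsilon(\gamma)>0$, which is continuous and invariant. The paths $t\mapsto\gamma((k+t)\varepsilon(\gamma))$, for $k=0,1,\dots$, are short. Lift them in succession and concatenate. The number of pieces needed is locally bounded, so this gives a continuous lifting function.

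In case 1, lift short paths by $\Lambda(e,\gamma)(t)=\sigma(e,\gamma(t))$.

In case 2, choose a locally finite invariant partition of unity $\{\varphi_i\}$, with ordered index set, such that $p$ has a lifting function $\Lambda_i$ over $U_i=\{\varphi_i>0\}$. Put
$$\mu=\max_i\varphi_i,\qquad \psi_i=\frac{(\varphi_i-\mu/2)^+}{\sum_j(\varphi_j-\mu/2)^+},\qquad \delta(x,y)=\frac{2}{\mu(x)}\sum_i|\varphi_i(x)-\varphi_i(y)|.$$
A short path $\gamma$ starting at $x$ lies in $U_i$ whenever $\varphi_i(x)\ge\mu(x)/2$. Divide $I$ into consecutive intervals $[a_i,a_i+\psi_i(x)]$. On the $i$th interval, continue the lift using $\Lambda_i$ and the path $s\mapsto\gamma(a_i+s)$.

Near a given pair $(e,\gamma)$, only the finitely many indices with $\varphi_i(x)\ge\mu(x)/2$ can occur, and all nearby paths lie in the corresponding $U_i$. Intervals of length zero have no effect. Hence the construction is continuous, and it is equivariant. ∎

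The next lemma replaces local sections of $G\to G/H$, which need not exist. The use of a tower of Lie quotients goes back to Madison and Mostert (see [HK, §2]). For related equivariant results on compact metrizable groups see [BJ].

**Lemma 2.** *Let $H\subset G$ be compact. To each path $\omega$ in $G/H$ starting at $1H$ one can assign, continuously in $\omega$, a path $\tau_\omega$ in $G$ such that*
$$\tau_\omega(0)=1,\qquad \tau_\omega(t)H=\omega(t),\qquad \tau_{h\omega}=h\tau_\omega h^{-1}\quad(h\in H).$$
*In particular, if a subgroup $K\subset H$ fixes $\omega$, then $\tau_\omega(t)$ centralizes $K$.*

*Proof.* The totally disconnected group $G/G_0$ has a compact open subgroup. This subgroup has finitely many conjugates under the image $\bar H$ of $H$. If $V$ is their intersection, then $\bar HV$ is a compact open subgroup. Replace $G$ by the preimage of $\bar HV$. This does not change the paths under consideration, so we may assume that $G/G_0$ is compact.

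By (F4), choose compact normal subgroups $(N_\alpha)_{\alpha<\kappa}$ with Lie quotients and trivial intersection. Put $H_\alpha=H\cap\bigcap_{\beta<\alpha}N_\beta$. Then $H_0=H$ and $H_\kappa=1$. The group $H$ acts on each $G/H_\alpha$ by conjugation, and on $G/H$ this is left translation. The natural $H$-maps
$$G/H_{\alpha+1}\to G/H_\alpha\times_{G/H_\alpha N_\alpha}G/N_\alpha,\qquad G/H_\lambda\to\varprojlim_{\alpha<\lambda}G/H_\alpha\quad(\lambda\text{ a limit ordinal})$$
are bijective, the second by compactness of cosets. They are homeomorphisms because their sources are proper over $G/H$ and their targets are Hausdorff.

The map $G/N_\alpha\to G/H_\alpha N_\alpha$ is a proper smooth submersion, equivariant for the compact Lie group $HN_\alpha/N_\alpha$. Choose invariant Riemannian metrics on both manifolds. Lifting short geodesics orthogonally to the fibres gives a map $\sigma$ as in Lemma 1(1). So this submersion is a Hurewicz $H$-fibration, and so is its pullback $G/H_{\alpha+1}\to G/H_\alpha$.

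By transfinite induction, the $H$-homotopy $(\omega,t)\mapsto\omega(t)$ lifts compatibly to all $G/H_\alpha$, starting at the fixed point $1H_\alpha$. At stage $\kappa$ we obtain $\tau$. ∎

## 4. Slices of cell complexes

**Lemma 3.** *Let $X$ be a $G$-cell complex.*

1. *Every invariant open subset of $X$ is a $G$-cell complex.*
2. *If $H$ is compact and $r:X\to G/H$ is a $G$-map, then $S=r^{-1}(1H)$ is an $H$-cell complex.*

*Both statements also hold with "cofibrant" in place of "cell complex".*

*Proof.* A quotient map restricts to a quotient map over an open or closed subset. It is therefore enough to examine one characteristic map $\Phi:G/K\times D^n\to X$.

1. The preimage of the open set is $G/K\times V$ with $V$ open in $D^n$. The pair $(V,V\cap S^{n-1})$ can be triangulated, which gives the required cells.

2. After conjugating $K$, assume $r\Phi(1K,0)=1H$. Then $K\subset H$. Put $\omega_v(t)=r\Phi(1K,tv)$ and $a(v)=\tau_{\omega_v}(1)$. The continuous map $a:D^n\to G$ takes values in the centralizer of $K$, and $r\Phi(gK,v)=ga(v)H$. Thus
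$$H/K\times D^n\to\Phi^{-1}(S),\qquad (hK,v)\mapsto(ha(v)^{-1}K,v),$$
is an $H$-homeomorphism, with inverse $(gK,v)\mapsto(ga(v)K,v)$. Each $G$-cell therefore contributes one $H$-cell.

For a retract of $X$, pull back the open set or the map $r$ along the retraction. ∎

The next lemma is the usual radial construction of slices (compare [L, §1]).

**Lemma 4.** *Every point $b$ of a cofibrant $G$-space $Z$ has a slice $S$ such that each $x\in S$ is joined to $b$ by a path in $Z^{G_x}$.*

*Proof.* First let $Z$ be a cell complex, and put $H=G_b$. Write the open cell containing $b$ as $G/H\times\operatorname{int}D^m$, with $b$ lying over $1H$. Start with this open cell as $U$ and the projection as $r$.

For each later cell $\Phi:G/K\times D^n\to Z$, the attaching map pulls back the part of $U$ already constructed to $G/K\times V$, with $V$ open in $S^{n-1}$. Add to $U$ the points $\Phi(gK,tv)$ with $v\in V$ and $1/2<t<1$, and put $r\Phi(gK,tv)=r\Phi(gK,v)$. In the colimit, $U$ is open and $r$ is continuous.

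A point $x=\Phi(gK,tv)$ of the slice is joined radially, in $Z^{G_x}$, to the point $x'=\Phi(gK,v)$ of the slice. The point $x'$ lies in an earlier cell. By well-ordering, finitely many such steps reach $\{1H\}\times\operatorname{int}D^m$, which is path connected and contains $b$.

For a retract, intersect the tube with $Z$ and apply the retraction to the paths. ∎

For any tube, the action map $G\times S\to U$ is open, being a pullback of $G\to G/G_b$. Hence a $G_b$-invariant open neighbourhood of $b$ in a slice is again a slice.

**Lemma 5.** *Let $H$ be compact, and let $Y$ be an $H$-cell complex with large isotropy groups.*

1. *$X\times Y$ is an $H$-cell complex for every $H$-cell complex $X$.*
2. *There are a continuous invariant function $\delta:Y\times Y\to I$ whose zero set is the diagonal $\Delta$, and an $H$-map $\lambda:\{\delta<1\}\times I\to Y$, such that*
$$\lambda(x,y,0)=x,\qquad\lambda(x,y,1)=y,\qquad\lambda(x,x,t)=x.$$

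*Proof.* 1. The product is built by attaching spaces $(H/K\times H/L)\times D^n$ along $(H/K\times H/L)\times S^{n-1}$, with $L$ large. We have $H/K\times H/L\cong H\times_K(H/L)$. The group $K$ acts smoothly on the closed manifold $H/L$ through a compact Lie quotient. By (F2), $H/K\times H/L$ is a finite $H$-CW complex, and the claim follows.

2. By part 1, $X=Y\times Y\times I$ is an $H$-cell complex. Its isotropy groups are large. The three conditions define an $H$-map to $Y$ on the closed set $A=(Y\times Y\times\partial I)\cup(\Delta\times I)$. We extend it, cell by cell, to a map from $X$ into the cone $CY$.

On a cell $\Phi:H/K\times D^n\to X$, the map is prescribed on the compact invariant set $(H/K\times S^{n-1})\cup\Phi^{-1}(A)$. By (F1), its image lies in $CY_0$ for a finite subcomplex $Y_0$. Some normal subgroup $N$ with $H/N$ Lie acts trivially on both $H/K$ and $Y_0$. By (F3), $CY_0$ is an $H/N$-AR. So the map extends over the cell.

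Remove the preimage of the cone point and project to $Y$. This gives an extension $\lambda$ on an invariant open neighbourhood of $A$. That neighbourhood contains $W\times I$ for some invariant open $W\supset\Delta$. Since $(Y\times Y)/H$ is perfectly normal, there is an invariant $\delta$ with zero set $\Delta$ that equals $1$ outside $W$. ∎

For $H=1$, part 2 shows in particular that ordinary cell complexes are locally contractible.

## 5. Proof of (c) ⇒ (a)

Given the preceding lemmas, the next proof follows the method of [SW] and [R].

**Proposition 6.** *Let $H$ be compact and $q:T\to S$ a Serre $H$-fibration between cofibrant $H$-spaces. If all orbits of $S$ are manifolds, then $q$ is a Hurewicz $H$-fibration.*

*Proof.* Write $S$ as a retract of an $H$-cell complex. The points with large isotropy form a subcomplex $Y$, because attaching maps can only increase isotropy. This subcomplex contains $S$, so $S$ is a retract of $Y$.

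By Lemma 5(1), $T\times S$ is cofibrant. Restricting $\delta$ and $\lambda$, and composing $\lambda$ with the retraction, gives the data of Lemma 5(2) for $S$. By Lemma 3, the open set $W=\{(e,y):\delta(qe,y)<1\}$ is cofibrant.

Write $d=\delta(qe,y)$ and define $\Gamma:W\times I\to S$ by
$$\Gamma(e,y,t)=\begin{cases}\lambda(qe,y,\min(1,t/d)),&d>0,\\ y,&d=0.\end{cases}$$
This is continuous where $d=0$, because $\lambda(y,y,s)=y$ for all $s$ and $I$ is compact. Lift $\Gamma$ to an $H$-homotopy $\widetilde\Gamma$ with $\widetilde\Gamma(e,y,0)=e$. Then $\sigma(e,y)=\widetilde\Gamma(e,y,d)$ satisfies the hypothesis of Lemma 1(1). ∎

Now assume (c), and let $p:E\to B$ be a Serre $G$-fibration with $E$ cofibrant. Fix $b\in B$ and put $H=G_b$. Choose a tube $r:U\to G/H$ whose slice $S$ has manifold orbits.

By Lemma 3, $S$ and $T=p^{-1}(S)$ are cofibrant $H$-spaces. For $K\subset H$, the map $T^K\to S^K$ is a pullback of $p^K$. So $T\to S$ is a Serre $H$-fibration, and Proposition 6 gives an $H$-equivariant lifting function $\Lambda_S$.

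Let $\gamma$ be a path in $U$ and let $p(e)=\gamma(0)$. Choose $g\in G$ with $r\gamma(0)=gH$, and put
$$\omega=g^{-1}r\gamma,\qquad \gamma'(t)=\tau_\omega(t)^{-1}g^{-1}\gamma(t).$$
Then $\gamma'$ is a path in $S$ starting at $p(g^{-1}e)$. Define
$$\Lambda(e,\gamma)(t)=g\,\tau_\omega(t)\,\Lambda_S(g^{-1}e,\gamma')(t).$$
This is a lift of $\gamma$ starting at $e$.

Replacing $g$ by $gh$, with $h\in H$, replaces $\tau_\omega$ by $h^{-1}\tau_\omega h$ and $\gamma'$ by $h^{-1}\gamma'$. So $\Lambda$ is independent of the choice of $g$, and it is $G$-equivariant. The formula is continuous in the triple $(g,e,\gamma)$. The map forgetting $g$ is an open surjection, being a pullback of $G\to G/H$. Hence $\Lambda$ is continuous.

Thus $p$ is a Hurewicz $G$-fibration over $U$. The space $B/G$ is a retract of a cell complex, so it is paracompact Hausdorff. Lemma 1(2) now gives (a). ∎

## 6. The remaining implications

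For (a) ⇒ (b), apply the equivariant lifting property to the spaces $G\times X$. For (b) ⇒ (c) we need a test fibration.

**Lemma 7.** *Every space $Z$ admits a surjective Serre fibration $q:Y\to Z$ with $Y$ a CW complex.*

*Proof.* We modify the small object argument so that it produces a CW complex. Let $Y_0$ be $Z$ with the discrete topology. Given $Y_i\to Z$, consider a lifting problem consisting of $f:D^k\to Y_i$ and a homotopy $D^k\times I\to Z$.

Choose a finite subcomplex $L\supset f(D^k)$. The problem defines a map to $Z$ from the mapping cylinder $M=L\cup_f(D^k\times I)$. Let $C=(D^k\times I)/(D^k\times0)$, a finite CW complex with its cone point $v$ as a vertex. Embed $M$ in $L\times C$ by
$$l\mapsto(l,v),\qquad (x,t)\mapsto(f(x),[x,t]).$$
Both spaces are compact ANRs that deformation retract to $L$. So the inclusion is a cofibration and a homotopy equivalence, and $M$ is a retract of $L\times C$. Hence $M\to Z$ extends over $L\times C$.

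Attach $L\times C$ to $Y_i$ along the subcomplex $L\times\{v\}$. This solves the lifting problem. Doing so for all problems gives a CW complex $Y_{i+1}$ containing $Y_i$ as a subcomplex. Put $Y=\bigcup_iY_i$. Every map of a disc into $Y$ lands in some $Y_i$, so $Y\to Z$ is a Serre fibration. ∎

**Proof of (b) ⇒ (c).** Take $q:Y\to B$ from Lemma 7. Put $E=G\times Y$ and $p(g,y)=gq(y)$. Then $E$ is a free $G$-CW complex.

The map $p$ is the composite of $\mathrm{id}\times q$ with the action map $G\times B\to B$, which is isomorphic to a projection. So $p$ is a surjective Serre fibration. Since $E^K=\varnothing$ for $K\ne1$, it is a Serre $G$-fibration. By (b), it is a Hurewicz fibration.

Fix $b\in B$, put $H=G_b$, and choose a slice $S_0$ at $b$. By Lemma 3, $S_0$ is a cofibrant $H$-space and $T=p^{-1}(S_0)$ is a free $H$-cell complex. Apply Lemma 4 to the $H$-space $S_0$ at its fixed point $b$. We get a smaller slice $S\subset S_0$ such that each $x\in S$ is joined to $b$ in $S_0^{H_x}$.

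Fix $x\in S$ and put $K=H_x$. We must show that $H/K$ is a manifold. Let $c$ be a path in $S_0^K$ from $b$ to $x$. The homotopy $(hK,t)\mapsto hc(t)$ starts at a constant map. Lift it, nonequivariantly, to
$$f_t:H/K\to T,\qquad f_0\text{ constant},\qquad pf_1(hK)=hx.$$

Put $z_0=1K$. Call a map defined near $z_0$ *null* if it is null-homotopic on some neighbourhood of $z_0$. The cell complex $T/H$ is locally contractible. Consequently:

(∗) If $\theta$ is an $H$-invariant map on an invariant open neighbourhood of $f_t(z_0)$, then $\theta f_t$ is null.

Call an $H$-map $a:N\to H$ on an invariant open set $N\subset T$ a *chart*. Since $T$ is free, Lemma 4 gives a chart around every point.

If $a$ and $a'$ are charts around $f_t(z_0)$, then $w\mapsto a(w)^{-1}a'(w)$ is invariant. By (∗), whether $af_t$ is null does not depend on the chart. This property is also locally constant in $t$: for all $t$ in a small interval, $f_t$ maps a fixed neighbourhood of $z_0$ into one chart, and the maps $af_t$ are homotopic on that neighbourhood. The property holds at $t=0$. So $af_1$ is null for a chart $a$ around $f_1(z_0)$.

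By Lemma 4 there is an $H$-map $\rho$ from an invariant open neighbourhood of $x$ in $S_0$ to $H/K$, with $\rho(x)=z_0$. The map $\theta(w)=a(w)^{-1}\rho(pw)$ is invariant and is defined near $f_1(z_0)$. For $z$ near $z_0$,
$$z=\rho(pf_1(z))=a(f_1(z))\cdot\theta(f_1(z)).$$
Both factors are null. So some neighbourhood of $z_0$ is contractible in $H/K$. By (F5), $H/K$ is a manifold. ∎

**Proof of (c) ⇔ (d).** Assume (d), and use the slice constructed in Lemma 4. At each radial step from $x$ to $x'$, the group $G_x$ is large in $G_{x'}$. By transitivity, $G_x$ is large in $G_b$. This is (c).

Conversely, assume (c). Let $b=\Phi(1K,v)$, and choose a tube $(U,r)$ at $b$ whose slice $S$ has manifold orbits. For $t<1$ close to $1$, the radial path from $b$ to $x=\Phi(1K,tv)$ lies in $U^K$. Let $\omega$ be its image under $r$. Then $a=\tau_\omega(1)$ centralizes $K$, so the point $a^{-1}x\in S$ has isotropy group $K$. Hence $G_b/K$ is a manifold. This completes the proof of Theorem A. ∎

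**Proof of the Corollary.** Slices exist by Lemma 4. In the two cases of part 1, the orbits in a slice are homogeneous spaces of compact Lie groups, or finite sets. So (c) holds. This also proves the "only if" direction of part 2.

Suppose $G$ is not a Lie group. By (F4), applied to an open subgroup, $G$ contains a compact subgroup $H$ that is not a Lie group, since an extension of a Lie group by a Lie group is Lie. By (F5), $H$ is not a manifold. The mapping cylinder of $G\to G/H$ is then a $G$-CW complex with compact isotropy groups that violates (d). So it violates (b). ∎

## 7. Proof of Theorem B

Let $G$ be a nontrivial compact Lie group. We first construct long chains of maps that are null-homotopic on every fixed point set but have equivariantly essential composite.

**Lemma 8.** *For every $n\ge1$ there are compact $G$-ENRs $A_0\subset\dots\subset A_n$ and a fixed point $*\in A_0$ such that:*

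1. *$G$ acts freely on $A_n\setminus\{*\}$;*
2. *each inclusion $A_k\to A_{k+1}$ is nonequivariantly null-homotopic;*
3. *the inclusion $A_0\to A_n$ is not $G$-homotopic to the constant map at $*$.*

*Proof.* Let $\Sigma_k$ be the join of the trivial $G$-space $\{0,\infty\}$ with $k$ copies of $G$. Choose a subgroup $C\subset G$ of prime order $\ell$, and identify it with the $\ell$th roots of unity.

The join $J$ of $n$ copies of $G$ is a compact free $C$-space. For each point of $J$, Tietze extension and averaging give a $C$-map $J\to\mathbb C$ that does not vanish there. By compactness, there is a $C$-map from $J$ to the unit sphere of some $\mathbb C^m$. Its suspension is a $C$-map
$$\alpha:\Sigma_n\to\mathbb C^m\cup\{\infty\}$$
preserving $0$ and $\infty$.

Let $P$ be a $2m$-connected closed smooth free $G$-manifold, for example a suitable Stiefel manifold. By obstruction theory there is a $C$-map $\beta:S^{2m+1}\to P$. Put
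$$A_k=(P\times\Sigma_k)/(P\times\{\infty\}),$$
with the diagonal action and the collapsed subspace as $*$. These spaces are finite CW complexes, and the action is free away from $*$. By (F3) they are $G$-ENRs.

The inclusion $\Sigma_k\to\Sigma_{k+1}$ factors through the join of $\Sigma_k$ with the point $1\in G$, which is a contractible polyhedron. It is therefore null-homotopic relative to $\infty$. This gives 2.

Suppose 3 fails. Restrict the homotopy to $P\times\{0\}\subset A_0$, project $A_n$ to $\Sigma_n$, and compose with $\beta$ and $\alpha$. We get a $C$-homotopy
$$S^{2m+1}\times I\to\mathbb C^m\cup\{\infty\}$$
from the constant $0$ to the constant $\infty$. It gives a null-homotopy of the zero section in the Thom space of the bundle $S^{2m+1}\times_C\mathbb C^m$ over the lens space $L=S^{2m+1}/C$. So the Euler class of this bundle vanishes. But that class is the $m$th power of a generator of $H^2(L;\mathbb Z)$, and it generates $H^{2m}(L;\mathbb Z)\cong\mathbb Z/\ell$. This is a contradiction. ∎

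We use the following standard property of $G$-ANRs.

(†) If $A$ is a compact invariant subset of a $G$-ANR $O$ and is itself a $G$-ANR, then the inclusion into $O$ of some invariant neighbourhood of $A$ is $G$-homotopic to a map into $A$.

**Lemma 9.** *Let $D$ be a compact metrizable $G$-AR containing $A_n$. There is a continuous invariant function $\nu:D\to I$, vanishing on $A_0$, such that:*

1. *the inclusion $A_0\to\{\nu<1\}$ is not $G$-homotopic to the constant map at $*$;*
2. *for every subgroup $H$ there is a homotopy $h:D^H\times I\to D^H$ from the identity to the constant map at $*$ with $\nu(h(y,s))\le\nu(y)+2/n$ for all $y$ and $s$.*

*Proof.* Choose an invariant open set $O_n\supset A_n$ that retracts equivariantly onto $A_n$. Using (†), choose invariant open sets $O_k\supset A_k$ for $k=n-1,\dots,0$, such that $\overline O_k\subset O_{k+1}$ and this inclusion is $G$-homotopic to a map into $A_k$.

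For $1\le k\le n$, choose an invariant Urysohn function equal to $0$ on $\overline O_{k-1}$ and to $1$ outside $O_k$. Let $\nu$ be the average of these $n$ functions. Then
$$\nu\le k/n\ \text{ on }\overline O_k,\qquad \nu\ge k/n\ \text{ outside }O_k.$$
In particular $\{\nu<1\}\subset O_n$, so Lemma 8(3) gives 1.

Fix $H$ and put $Z_k=\overline O_k\cap D^H$. For $k<n$, the inclusion $Z_k\to O_{k+1}^H$ is homotopic to the constant map at $*$. For $H=1$ this follows from Lemma 8(2). For $H\ne1$ it follows from $A_k^H=\{*\}$.

We construct $h$ on $Z_k\times I$, with values in $O_{k+1}^H$, by induction on $k\le n-1$. For $k=0$ use the null-homotopy just obtained. For $k>0$, the map is already prescribed on the closed set
$$(Z_k\times\partial I)\cup(Z_{k-1}\times I),$$
where it takes values in $Z_k$. It is therefore null-homotopic in the ANR $O_{k+1}^H$. By Borsuk's homotopy extension theorem, it extends over $Z_k\times I$. Finally, since $D^H$ is an AR, $h$ extends over $D^H\times I$ with the required values at both ends.

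If $k\le n-1$ is least with $y\in Z_k$, then $\nu(y)\ge(k-1)/n$ and $\nu(h(y,s))\le(k+1)/n$. If there is no such $k$, then $\nu(y)\ge(n-1)/n$. In both cases the estimate holds. ∎

### The construction

For each $n\ge2$, take a chain $A^{(n)}_0\subset\dots\subset A^{(n)}_n$ from Lemma 8. Let $D_n$ be a closed ball about the origin containing $A_n^{(n)}$ in an orthogonal representation. For the second version of the theorem, let $D_n$ instead be the reduced cone on $A_n^{(n)}$. In both cases $D_n$ is a compact $G$-AR, by (F3). Let $\nu_n:D_n\to I$ be given by Lemma 9.

Put $Q=\prod_{n\ge2}D_n$, and define
$$E=\{(u,y,t)\in I\times Q\times I:\ \nu_n(y_n)\le u+nt\text{ for all }n\},\qquad p(u,y,t)=t.$$

**$E$ is a compact $G$-AR.** The invariant function
$$f(u,y)=\sup_{n\ge2}\frac{(\nu_n(y_n)-u)^+}{n}$$
is continuous, because its terms are continuous and tend uniformly to zero. Also $f\le1/2$, and $E=\{(u,y,t):f(u,y)\le t\le1\}$. Rescaling $t$ gives a $G$-homeomorphism from $E$ to the $G$-AR $I\times Q\times I$.

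With the first choice of $D_n$, this is a product of discs. With the second, $G$ acts freely on $Q$ away from a single fixed point. So it acts freely outside $E^G$, and $F^G\cong I$.

**Each $p^H$ is a Hurewicz fibration.** Let $h_n$ be the homotopies of Lemma 9(2) for $H$. Given $e=(u,y,t)\in E^H$ and $t'\in I$, put
$$y'_n=h_n\bigl(y_n,\min(1,n^2|t-t'|)\bigr),\qquad w_n=\bigl(\nu_n(y_n')-u-nt'\bigr)^+.$$
If $n^2|t-t'|\ge1$, then $y_n'=*$ and $w_n=0$. Otherwise
$$\nu_n(y'_n)\le u+nt+\frac2n\le u+nt'+\frac3n.$$
Thus $0\le w_n\le3/n$ everywhere, and $u'=u+\sup_nw_n$ is continuous in $(e,t')$. Moreover $u'\le1$, since $u+w_n=\max(u,\nu_n(y'_n)-nt')\le1$.

It follows that $\sigma(e,t')=(u',y',t')$ defines a continuous map $\sigma:E^H\times I\to E^H$ with
$$p\sigma(e,t')=t',\qquad \sigma(e,pe)=e.$$
Hence $\Lambda(e,\gamma)(s)=\sigma(e,\gamma(s))$ is a lifting function for $p^H$. In addition, $\sigma(-,0)$ retracts the AR $E^H$ onto $F^H$. So every $F^H$ is an AR.

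**$F$ is not a $G$-ANR.** We have
$$F=\{(u,y)\in I\times Q:\nu_n(y_n)\le u\text{ for all }n\}.$$
Let $o=(0,(*,*,\dots))$, and suppose $F$ is a $G$-ANR. By (†), some invariant neighbourhood $N$ of $o$ contracts equivariantly to $o$ inside $F\cap\{u<1\}$.

Embed $A_0^{(n)}$ in $F$ by varying only the $D_n$-coordinate of $o$. This is possible because $\nu_n$ vanishes on $A_0^{(n)}$. By the definition of the product topology, the image lies in $N$ for large $n$. Restrict the contraction to this image and project to $D_n$. Since $\nu_n(y_n)\le u<1$ throughout, we obtain a $G$-homotopy in $\{\nu_n<1\}$ from the inclusion of $A_0^{(n)}$ to the constant map at $*$. This contradicts Lemma 9(1).

**$p$ is not a Hurewicz $G$-fibration.** Otherwise the homotopy $(e,s)\mapsto(p(e)-s)^+$ would lift to a $G$-homotopy $R:E\times I\to E$ starting at the identity. Then $e\mapsto R(e,p(e))$ would be an equivariant retraction of the $G$-AR $E$ onto $F$. This would make $F$ a $G$-AR, which we have just excluded. ∎

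## References

[A] S. A. Antonyan, *Some open problems in equivariant infinite-dimensional topology*, Topology Appl. 311 (2022).

[B] C. J. R. Borges, *On stratifiable spaces*, Pacific J. Math. 17 (1966), 1–16.

[BJ] A. Bykov and R. Juárez Flores, *G-fibrations and twisted products*, Topology Appl. 196 (2015).

[C] R. Cauty, *Sur les ouverts des CW-complexes et les fibrés de Serre*, Colloq. Math. 63 (1992), 1–7.

[GJ] P. S. Gevorgyan and R. Jimenez, *On equivariant fibrations of G-CW-complexes*, Sb. Math. 210 (2019); arXiv:2308.02953.

[HK] K. H. Hofmann and L. Kramer, *Transitive actions of locally compact groups on locally contractible spaces*, J. Reine Angew. Math. 702 (2015); arXiv:1301.5114.

[I] S. Illman, *The equivariant triangulation theorem for actions of compact Lie groups*, Math. Ann. 262 (1983), 487–501.

[J1] J. Jaworowski, *Extensions of G-maps and Euclidean G-retracts*, Math. Z. 146 (1976), 143–148.

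[J2] J. Jaworowski, *An equivariant extension theorem and G-retracts with a finite structure*, Manuscripta Math. 35 (1981), 323–329.

[JS] I. M. James and G. B. Segal, *On equivariant homotopy type*, Topology 17 (1978), 267–272.

[L] W. Lück, *Transformation Groups and Algebraic K-Theory*, Lecture Notes in Math. 1408, Springer, 1989.

[MZ] D. Montgomery and L. Zippin, *Topological Transformation Groups*, Interscience, 1955.

[R] A. Ronan, *A criterion for a Hurewicz cofibration to be a Quillen cofibration*, arXiv:2602.08317 (2026).

[SW] M. Steinberger and J. West, *Covering homotopy properties of maps between CW complexes or ANRs*, Proc. Amer. Math. Soc. 92 (1984), 573–577.
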